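\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\ES{\llbracket d\rrbracket}
\def\E{\mathbb E}
\def\EE{\mathbf E}
\def\cS{\mathcal S}
\def\cC{\mathcal C}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cB{\mathcal B}
\def\fn{\mathfrak n}
\def\fm{\mathfrak m}
\def\sd{\mathsf d}
\def\eps{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\begin{document}
\title[Sharp rates for weighted games]{Sharp convergence rates for $N$-player weighted games with Wright--Fisher common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayraktar, Cecchin, Cohen and Delarue proved that the values of an $N$-player game, in which a common noise resamples the weights of the players, approach the solution of a master equation. Their rate is a small unspecified power of $N$, and they need a large drift $\kappa$ repelling the population from the boundary of the simplex. We find the optimal exponent, for every $\kappa>0$. For costs with H\"older exponent $\gamma$ and a noise of intensity $\eps$, it is $\min(\gamma,\chi_*)$, where $\chi_*=\beta-\frac12+\sqrt{\beta^2+\frac14}$ and $\beta=2\kappa/\eps$. In particular, the rate for Lipschitz costs has a phase transition at $\kappa=\eps/3$. The estimates extend to the boundary, and they give rates for the equilibrium feedbacks and for the law of the weighted empirical measure.
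\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finite state mean field games may have several equilibria. Bayraktar, Cecchin, Cohen and Delarue showed in \cite{BCCD1} that a common noise of Wright--Fisher type removes this ambiguity, and in \cite{BCCD2} they identified an $N$-player game behind it. Each player has a state, which she controls, and a weight. At rate $\eps N$, the total weights of the states are redrawn from a multinomial law, and the new weight of each state is divided among its occupants in the old proportions. In addition, players are sent at rate $\kappa$, free of charge, to the states that are nearly empty. The main result of \cite{BCCD2}, Theorem 2.4 there, bounds the distance between the equilibrium cost per unit weight and the solution of the master equation by
\begin{equation}\label{old}
CN^{-\chi}\prod_{i}\bigl(N^{-1/8}+\mu_i\bigr)^{-1/(2d)}\Bigl(\frac1N\sum_n(y^n)^3\Bigr)^{1/2},
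\end{equation}
where the $y^n$ are the weights and $\mu$ is the weighted empirical measure. The exponent $\chi>0$ is small and not explicit, and $\kappa$ has to exceed a threshold that depends on the costs. We know of no later improvement of this estimate.

We determine the exponent, under the same regularity assumptions on the costs and for every $\kappa>0$. Let
\begin{equation}\label{chi}
\beta=\frac{2\kappa}{\eps},\qquad \chi_*=\beta-\frac12+\sqrt{\beta^2+\frac14}.
\end{equation}
Suppose that the running cost is $\gamma$-H\"older, that the weights start equal, and that the initial measure is interior. Then the worst-case error is of exact order $N^{-\gamma}$ if $\gamma<\chi_*$, and it is $N^{-\chi_*+o(1)}$ otherwise; see Theorems \ref{thm:value} and \ref{thm:sharp}. Note that $\chi_*\ge1$ exactly when $\kappa\ge\eps/3$. Theorem \ref{thm:emp} bounds the weak error for the empirical measure, a question raised in \cite[Section 8]{BCCD2}.

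The comparison of the Nash system with the master equation goes back to Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}, and to \cite{BC,CP} for finite state spaces. In those works the weights are constant and the rate is $1/N$. For the Wright--Fisher chain alone, errors of order $1/N$ are known for smooth test functions \cite{EN,CXXZ}. Neither situation is ours: the weights may concentrate on few players, and the master field has only $2+\gamma$ derivatives.

Two steps deal with these difficulties. The first concerns the weights. A player who enters an almost empty state sees her weight amplified when the state fills up, and diluted by later arrivals. A Lyapunov function that keeps both effects leads to $\chi_*$, and a matching subsolution shows that nothing is lost. Here we use the size-biased dynamics of \cite[Section 3.2]{BCCD2} and a stopping argument in the spirit of Lenglart's inequality. The second step concerns the resampling, for which Taylor's formula would give only $N^{-\gamma/2}$. We compare one resampling with the Wright--Fisher diffusion run for time $1/N$, by means of Rio's bound in the central limit theorem \cite{Rio}. We then correct the master field with a Poisson subordination of this diffusion. The subordination is the Dunford--Segal approximation, whose accuracy for analytic semigroups was studied by Gomilko and Tomilov \cite{GT}.

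Section \ref{sec:model} contains the model and the results. The two auxiliary estimates are stated in Section \ref{sec:aux}, used in Section \ref{sec:proofs}, and proved in Sections \ref{sec:weights} and \ref{sec:corr}. The lower bounds are in Section \ref{sec:lower}, and Section \ref{sec:further} lists what remains open. The appendix adapts the solvability proof of \cite{BCCD1} to small $\kappa$, using an argument from \cite{ABBP,ZD}.

\subsection*{Notation}
Let $d\ge2$ and $\ES=\{1,\dots,d\}$. Let $\cS$ be the simplex with vertices $e_1,\dots,e_d$, and $\sd(p,p')=|\sqrt p-\sqrt{p'}|$. We use the Wright--Fisher H\"older spaces of \cite{EM,BCCD1}. For $\gamma\in(0,1)$, $\cC^\gamma$ is the space of functions that are $\gamma$-H\"older for $\sd$. Chart $k$ is the set $\{p_k\ge1/(2d)\}$ with coordinates $(p_j)_{j\ne k}$. A function $u$ is in $\cC^{2+\gamma}$ if $u$, $\nabla u$ and, in each chart, $\sqrt{p_jp_{j'}}\,\partial_{jj'}u$ are $\gamma$-H\"older for $\sd$, the last function vanishing where $p_jp_{j'}=0$. The parabolic spaces $\cC^\gamma_T$ and $\cC^{2+\gamma}_T$ use the distance $\sd+|t-t'|^{1/2}$, and the second also controls $\partial_tu$. Norms are written $\|\cdot\|_\gamma$ and $\|\cdot\|_{2+\gamma}$. Constants $C,c>0$ never depend on $N$ or on the configuration of the players.

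\section{The model and the main results}\label{sec:model}

\subsection{The master equation}
Fix $T,\eps,\kappa,\delta>0$ and a non-increasing Lipschitz function $\varphi\ge0$, equal to $\kappa$ on $[0,\delta]$ and to $0$ beyond $2\delta$. The costs are $f^i\in\cC^\gamma$ and $g^i\in\cC^{2+\gamma}$, $i\in\ES$, and we set
\[
\fn=\max_i\bigl(\|f^i\|_\gamma+\|g^i\|_{2+\gamma}\bigr).
\]
Throughout, $\fn\le R$ for a fixed $R$, on which constants may depend. Let
\begin{gather*}
A^0=\tfrac12\sum_{j,k}(p_j\delta_{jk}-p_jp_k)\partial_{jk},\qquad A^i=A^0+(e_i-p)\cdot\nabla,\\
b(p,u)=\sum_{j,k}p_k\bigl[\varphi(p_j)+(u^k-u^j)_+\bigr](e_j-e_k),\\
h^i(p,u)=\sum_j\bigl[\varphi(p_j)(u^j-u^i)-\tfrac12(u^i-u^j)_+^2\bigr].
\end{gather*}
The master equation is
\begin{equation}\label{master}
\partial_tU^i+\eps A^iU^i+b(p,U)\cdot\nabla U^i+h^i(p,U)+f^i=0,\qquad U^i(T)=g^i.
\end{equation}
The coefficient of $A^i$ is written $\eps^2$ in \cite{BCCD1,BCCD2}. The value $\eps$ is the one that matches resampling at rate $\eps N$.

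\begin{prop}\label{prop:master}
Equation \eqref{master} has a unique solution in $(\cC^{2+\gamma}_T)^d$, and $\|U\|_{2+\gamma}\le C\fn$.
\end{prop}

For large $\kappa$ and a smaller H\"older exponent this is \cite[Theorem 3.4]{BCCD1}. The form above is checked in the appendix. We denote by $P$ the diffusion with generator $\eps A^0+b(p,U(t,p))\cdot\nabla$, which is the mean field equilibrium.

\subsection{Finite player version}
A configuration $\omega$ consists of states $x^1,\dots,x^N\in\ES$ and rational weights $y^1,\dots,y^N\ge0$ with sum $N$. We write $m_n=y^n/N$ and $\mu_i=\sum_{n:x^n=i}m_n$. Let $\omega^{n,j}$ be obtained from $\omega$ by putting player $n$ in state $j$. Let $S$ be multinomial with parameters $(N,\mu)$, with expectation $\EE$, and put $Z_i=S_i/(N\mu_i)$, or $Z_i=1$ if $\mu_i=0$. The configuration $\omega^S$ has the same states as $\omega$ and masses $m_nZ_{x^n}$.

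Player $n$ moves to $j\ne x^n$ at rate $\lambda^n_j=\varphi(\mu_j)+\alpha^n_j$, where $\alpha^n_j(t,\omega)\ge0$ is her control. The generator of the game is
\[
\cL v=\sum_{n}\sum_{j\neq x^n}\lambda^n_j\bigl[v(\omega^{n,j})-v(\omega)\bigr]+\eps N\,\EE\bigl[v(\omega^S)-v(\omega)\bigr].
\]
Player $l$ minimizes the expectation of $\int_0^Ty^l(\frac12|\alpha^l|^2+f^{x^l}(\mu))\,dt+y^lg^{x^l}(\mu)|_{t=T}$. Let $\cL^l$ be $\cL$ with the factor $Z_{x^l}$ inserted under $\EE$. By \cite[Propositions 2.3, 3.1 and 3.2]{BCCD2}, which do not use the size of $\kappa$, the system
\begin{equation}\label{nash}
\begin{gathered}
\partial_tw^l+\cL^lw^l+\tfrac12|\alpha^l|^2+f^{x^l}(\mu)=0,\qquad w^l(T)=g^{x^l}(\mu),\\
\alpha^n_j=\bigl(w^n(t,\omega)-w^n(t,\omega^{n,j})\bigr)_+,
\end{gathered}
\end{equation}
has a unique bounded solution $w^l=w^{N,l}$, and $|w^l|\le T\|f\|_\infty+\|g\|_\infty$. The feedbacks $\alpha^n$ form a Nash equilibrium with costs $y^lw^l$. In particular $\varphi(\mu_j)\le\lambda^n_j\le M:=\kappa+2(T+1)R$. A player with weight zero has no cost, so we consider $w^l$ only where $m_l>0$.

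Let $\E$ and $\E^l$ be the expectations for the chains generated by $\cL$ and $\cL^l$. Under $\E^l$ the mass $m_l$ stays positive. Since $\cL(m_lv)=m_l\cL^lv$, we have
\begin{equation}\label{avg}
\E[v(\omega_t)]=\sum_lm_l(0)\,\E^l[v(\omega_t)].
\end{equation}
For $v$ on $\cS$, set $B^0v(p)=\EE v(S/N)$ and $B^iv(p)=\EE v((e_i+S')/N)$, where $S$ and $S'$ are multinomial with parameters $(N,p)$ and $(N-1,p)$. On functions of $\mu$, the resampling parts of $\cL$ and $\cL^l$ are $\eps N(B^0-I)$ and $\eps N(B^{x^l}-I)$.

\subsection{Convergence results}
The granularity of the population, as seen by player $l$, is measured by
\[
\fm_l=m_l+\max_{i:\mu_i>0}\frac1{\mu_i}\sum_{n:x^n=i}m_n^2\ \le\ 2\max_nm_n.
\]
Let $a_\gamma$ be the root in $(0,\gamma)$ of $a\beta=(\gamma-a)(1+\gamma-a)$.

\begin{thm}[Distance between the value functions]\label{thm:value}
Let $\eps,\kappa>0$, $0<\gamma<\min(1,\chi_*)$ and $a_\gamma<a<\gamma$. For all $N$, $t$, $\omega$ and $l$ with $m_l>0$,
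\begin{equation}\label{main}
\bigl|w^{N,l}(t,\omega)-U^{x^l}(t,\mu)\bigr|\le C\fn\,\frac{\fm_l^{\gamma}}{(\mu_{x^l}+\fm_l)^{a}}.
\end{equation}
\end{thm}

\begin{thm}[Feedbacks and empirical measure]\label{thm:emp}
Let $0<\gamma<\min(1,\chi_*)$. Start the game from any configuration, with largest mass $m_*$, and start $P$ from $\mu(0)$. Put $\bar\alpha^n_j=(U^{x^n}-U^j)_+(t,\mu)$. Then, for $\phi\in\cC^{2+\gamma}$ and $t\le T$,
\[
\E\int_0^T\sum_nm_n|\alpha^n-\bar\alpha^n|\,ds\le C\fn\,m_*^\gamma,\qquad
\bigl|\E\phi(\mu(t))-\E\phi(P_t)\bigr|\le C\|\phi\|_{2+\gamma}\,m_*^\gamma.
\]
\end{thm}

\begin{thm}[Optimality]\label{thm:sharp}
Let $\gamma\in(0,1)$. Let $\omega^N$ be configurations with all weights equal to $1$, whose empirical measures $\mu^N$ tend to an interior point $p^0$. Set
\[
\mathcal E_N=\sup_{\fn\le1}\ \max_l\bigl|w^{N,l}(0,\omega^N)-U^{x^l}(0,\mu^N)\bigr|.
\]
If $\gamma<\chi_*$, then $cN^{-\gamma}\le\mathcal E_N\le CN^{-\gamma}$ for large $N$. If $\gamma\ge\chi_*$, then $\mathcal E_N=N^{-\chi_*+o(1)}$.
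\end{thm}

\begin{rem}
(1) Costs of any H\"older exponent are covered by Theorem \ref{thm:value}, after lowering $\gamma$ if necessary.

(2) The right-hand side of \eqref{main} is at most $C\fm_l^{\gamma-a}$, and $\fm_l\le2N^{-2/3}(N^{-1}\sum_n(y^n)^3)^{1/3}$. Hence \eqref{old} holds for every $\kappa>0$, and without the product over the states.

(3) With equal weights, \eqref{main} reads $CN^{-\gamma}(\mu_{x^l}+1/N)^{-a}$. The full rate therefore holds even when states other than $x^l$ are empty.
\end{rem}

\section{Auxiliary results for the proofs of Theorems \ref{thm:value} and \ref{thm:emp}}\label{sec:aux}

For $0<\gamma<1$, the condition $\gamma<\chi_*$ is equivalent to $a_\gamma<\beta$. It suffices to prove \eqref{main} for $a$ close to $a_\gamma$, so we assume $a<\beta$. Since $\chi_*<2\beta$, we can choose exponents with
\[
\max(a,\gamma/2)<\theta<\theta'<\min(\gamma,\beta),\qquad \gamma<q<1,\qquad \max(\theta,1/2)<\bar a<1,
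\]
where $q$ is so close to $\gamma$, and then $\bar a$ so close to $1$, that
\begin{equation}\label{expo}
(q-a)(1+q-a)<a\beta,\qquad (1+q-a-\bar a)(2+q-a-\bar a)<(a+\bar a)\beta.
\end{equation}

\subsection{Analysis of the weight process}
Let $H_i=\sum_{n:x^n=i}m_n^{1+q}$ and $H=\sum_iH_i$. For $\sigma>0$ and a player $l$ in state $k$, put
\[
\rho_i=\mu_i+\sigma,\qquad \cB^l_\sigma=H_k\rho_k^{-\bar a}+\sum_{i\ne k}H_i\rho_i^{-a}.
\]
Given $\eta,\zeta\in(0,1/2)$, let $\sigma_l(\omega)$ be the unique $\sigma>0$ such that $\cB^l_\sigma+\zeta m_l^q=\eta\sigma^q$. Jensen's inequality gives $H\ge N^{-q}$ and $H_i/\mu_i\le\fm_l^q$. Moreover $H\le1$, and $H\le2\cB^l_\sigma$ if $\sigma\le1$. Hence
\begin{equation}\label{scale}
N^{-q}\le H\le\sigma_l^q,\qquad m_l\le C\sigma_l,\qquad\sigma_l\le C\fm_l.
\end{equation}
Define
\begin{gather*}
W^l=\sigma_l^\gamma(\mu_{x^l}+\sigma_l)^{-a},\qquad \cR_0^l=\sigma_l^\gamma\sum_j(\mu_j+\sigma_l)^{-\theta},\\
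\cR^l=\cR^l_0+\sum_{j\in\ES}\Bigl[W^l(\omega^{l,j})+\sum_nm_nW^n(\omega^{n,j})\Bigr].
\end{gather*}
Because $a,\theta<\gamma$, the expressions for $W^l$ and $\cR_0^l$ increase with $\sigma_l$. So $W^l$, $\cR_0^l$ and $\cR^l$ all lie between $cN^{-\gamma}$ and $C$.

\begin{prop}\label{prop:weights}
One can choose $\eta$, $\zeta$ and $C_*$ so that the following holds. For every $K\ge1$ there is $t_K>0$, independent of $N$, such that, for $t\le t'\le\min(t+t_K,T)$ and every $\omega$ with $m_l>0$,
\[
\E^l_{t,\omega}\Bigl[W^l(\omega_{t'})+K\int_t^{t'}\cR^l(\omega_s)\,ds\Bigr]\le C_*W^l(\omega).
\]
\end{prop}

\subsection{The corrected master field}
Let $\varrho(p)=\min_jp_j+1/N$.

\begin{prop}\label{prop:corr}
Let $i\in\{0,\dots,d\}$ and $u\in\cC^{2+\gamma}_T$ with $\|u\|_{2+\gamma}\le1$. There is $\Phi\in C^1([0,T];C(\cS))$, depending on $N$, with $\Phi(T)=0$, $|\Phi|\le CN^{-\gamma}$ and
\begin{align}
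|\Phi(t,p')-\Phi(t,p)|&\le C\bigl(|p'-p|+1/N\bigr)N^{-\gamma}\varrho(p)^{-\theta},\label{corr1}\\
\bigl|\partial_t\Phi+\eps N(B^i-I)(u+\Phi)-\eps A^iu\bigr|&\le CN^{-\gamma}\varrho^{-\theta}.\label{corr2}
\end{align}
\end{prop}

For general $u$ we rescale, and call $\Phi$ the corrector of $(u,i)$.

\section{Proofs of Theorems \ref{thm:value} and \ref{thm:emp}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:value}}\

\step{First Step}
Write $\Delta^n_jv=v(\mu+m_n(e_j-e_{x^n}))-v(\mu)$. Since $m_n\le\mu_{x^n}$, the segment between these two points stays within $\sd$-distance $Cm_n\sum_i(\mu_i+m_n)^{-1/2}$ of $\mu$. Also, for $m,\sigma>0$,
\[
m^\gamma(\mu_i+m)^{-\gamma/2}\le\sigma^\gamma(\mu_i+\sigma)^{-\gamma/2}\bigl(1+(m/\sigma)^q\bigr).
\]
Take $\sigma=\sigma_l$. For $u\in\cC_T^{2+\gamma}$, the H\"older continuity of $\nabla u$ and \eqref{scale} give
\[
\sum_{n,j}\bigl|\Delta^n_ju-m_n(e_j-e_{x^n})\cdot\nabla u\bigr|\le C\|u\|_{2+\gamma}\cR^l_0.
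\]
Let $\Phi$ be the corrector of $(u,i)$. We have $\sum_n(m_n+1/N)=2$ and $N^{-\gamma}\varrho(\mu)^{-\theta}\le\cR_0^l$. Proposition \ref{prop:corr} therefore yields
\begin{equation}\label{consist}
\begin{split}
\partial_t\Phi+\eps N(B^i-I)(u+\Phi)&+\sum_{n,j}\lambda^n_j\Delta^n_j(u+\Phi)\\
&=\eps A^iu+\sum_{n,j}m_n\lambda^n_j(e_j-e_{x^n})\cdot\nabla u+O\bigl(\|u\|_{2+\gamma}\cR_0^l\bigr).
\end{split}
\end{equation}

\step{Second Step}
Let $\Phi^i$ be the corrector of $(U^i,i)$. Set $z^l=(U^{x^l}+\Phi^{x^l})(t,\mu)$, $E^l=w^l-z^l$ and $k=x^l$. A move of $l$ to $j$ changes $z^l$ by
\[
\Delta^l_j(U^k+\Phi^k)+(U^j-U^k)(t,\mu)+O\bigl(\fn(m_l+N^{-\gamma})\bigr).
\]
Thus \eqref{consist} and \eqref{master} give
\begin{align*}
\partial_tz^l+\cL^lz^l+\tfrac12|\alpha^l|^2+f^k
={}&\sum_{n,j}m_n(\alpha^n_j-\bar\alpha^n_j)(e_j-e_{x^n})\cdot\nabla U^k\\
&+\sum_j(\alpha^l_j-\bar\alpha^l_j)\Bigl(U^j-U^k+\frac{\alpha^l_j+\bar\alpha^l_j}2\Bigr)+O(\fn\cR_0^l).
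\end{align*}
Let $\vartheta(t)$ be the supremum of $|E^l(t,\omega)|/W^l(\omega)$ over $l$ and $\omega$ with $m_l>0$. It is bounded for each $N$, and $\vartheta(T)=0$. If $m_n>0$, then
\[
|\alpha^n_j-\bar\alpha^n_j|\le\vartheta(t)\bigl[W^n(\omega)+W^n(\omega^{n,j})\bigr]+C\fn(m_n+N^{-\gamma}).
\]
Since $\sum_nm_n^2\le H$, it follows from \eqref{scale} that
\begin{equation}\label{feed}
|\alpha^l-\bar\alpha^l|+\sum_nm_n|\alpha^n-\bar\alpha^n|\le C(\fn+\vartheta(t))\cR^l.
\end{equation}
Subtracting from \eqref{nash}, we obtain $|\partial_tE^l+\cL^lE^l|\le C_0(\fn+\vartheta(t))\cR^l$.

\step{Conclusion}
Apply Proposition \ref{prop:weights} with $K=2C_0C_*$, which we may assume is at least $1$. Let $\bar\vartheta$ be the supremum of $\vartheta$ on $[t'-t_K,t']\cap[0,T]$. Dynkin's formula gives $\bar\vartheta\le C_*\vartheta(t')+\frac12(\fn+\bar\vartheta)$. A bounded number of iterations gives $\vartheta\le C\fn$ on $[0,T]$. Since $|\Phi^k|\le C\fn N^{-\gamma}\le C\fn W^l$ and $\sigma_l\le C\fm_l$, this proves \eqref{main}.\qed

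\subsection{Proof of Theorem \ref{thm:emp}}
Iterating Proposition \ref{prop:weights}, we get $\E^l\int_0^T\cR^l\,ds\le CW^l$. Moreover $\sum_lm_lW^l\le Cm_*^\gamma\sum_i\mu_i^{1-a}$. By \eqref{avg}, if $|v(s,\omega)|\le\cR^l(\omega)$ for every $l$ with $m_l>0$, then $\E\int_0^T|v|\,ds\le Cm_*^\gamma$. Together with \eqref{feed}, this gives the first estimate.

For the second, Theorem \ref{thm:schauder} provides $u$ on $[0,t]$ with $\partial_su+\eps A^0u+b(p,U)\cdot\nabla u=0$ and $u(t)=\phi$. Then $u(0,\mu(0))=\E\phi(P_t)$. Let $\Phi$ be the corrector of $(u,0)$ on $[0,t]$. By \eqref{consist} and \eqref{feed}, $|(\partial_s+\cL)(u+\Phi)|\le C\|\phi\|_{2+\gamma}\cR^l$ for every $l$ with $m_l>0$. Dynkin's formula and $N^{-1}\le m_*$ finish the proof.\qed

\section{Proof of the estimate on the weight process}\label{sec:weights}

\begin{lem}\label{lem:powers}
Let $\phi(p)=\prod_\iota(p_{i_\iota}+\sigma_\iota)^{s_\iota}$, with finitely many given exponents and $\sigma_\iota\ge0$. Assume that $r_\iota:=\mu_{i_\iota}+\sigma_\iota\ge1/N$, and that $\sigma_\iota\ge1/N$ whenever $s_\iota<0$. Then, at $p=\mu$, for $k\in\ES$,
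\[
N(B^k-I)\phi=\tfrac12\sum_i\mu_i\partial_i^2\phi+\partial_k\phi+O(\phi)\Bigl[1+\sum_\iota r_\iota^{-1}(Nr_\iota)^{-1/2}\Bigr].
\]
\end{lem}

\begin{proof}
Let $X$ have law $B^k(\mu,\cdot)$, and put $\xi_\iota=(X_{i_\iota}-\mu_{i_\iota})/r_\iota$. By Rosenthal's inequality, each $L^n$ norm of $\xi_\iota$ is $O((Nr_\iota)^{-1/2})$. If $s_\iota<0$, then $(1+\xi_\iota)^{-1}\le1+N\mu_{i_\iota}$, and this variable exceeds $2$ with probability at most $Ce^{-cN\mu_{i_\iota}}$. So $\phi(X)/\phi(\mu)$ has bounded moments. It differs from its second-order Taylor polynomial in $\xi$ by at most $C|\xi|^3(1+\phi(X)/\phi(\mu))$, as one sees by separating $|\xi|\le1/2$ from $|\xi|>1/2$. The mean and covariance of $X$ give
\[
N(B^k-I)\phi=A^k\phi+O(\phi)\sum_\iota r_\iota^{-1}(Nr_\iota)^{-1/2}.
\]
The terms $\mu_i\mu_j\partial_{ij}\phi$ and $\mu_i\partial_i\phi$ in $A^k\phi$ are $O(\phi)$.
\end{proof}

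\begin{proof}[Proof of Proposition \ref{prop:weights}]
Fix $\sigma\le1$. The letter $k$ always denotes the current state of $l$. We use the functions
\[
\Psi_0=\rho_k^{-a}\Bigl(2d-\sum_{j\ne k}\rho_j^{1-\theta'}\Bigr),\qquad\Psi^l_1=\rho_k^{-a}\cB^l_\sigma,\qquad\Psi^l_2=\rho_k^{-a}(m_l+\sigma)^q.
\]
In the first two steps we work on the set $\{\sigma_l\le\sigma\}$, and $o(1)$ tends to $0$ with $\eta$, uniformly in $N,\sigma,\zeta$ and $\omega$. Constants that depend on $\zeta$ are written $C_\zeta$.

\step{First Step: effect of the moves}
On $\{\sigma_l\le\sigma\}$ we have
\begin{equation}\label{good}
H\le2\eta\sigma^q,\qquad H_k\le\sigma^q\rho_k^{\bar a},\qquad\sum_iH_i\rho_i^{-a}\le\sigma^q,\qquad m_l^q\le\sigma^q/\zeta.
\end{equation}
The first inequality implies that $1/(N\sigma)$, $m_l$ and $\sum_nm_n\min(1,m_n/\sigma)$ are $o(1)$.

We view a move as an arrival followed by a departure. For $s<1$, $s\neq0$ and $z\ge0$, the quantity $((1+z)^s-1)/s$ is non-negative and at least $z(1-C\min(1,z))$. Since $\varphi(\mu_j)(1-\mu_j)\ge\kappa-C\mu_j$, the arrivals in $j$ satisfy
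\begin{equation}\label{arr}
\sum_{n\ne l,\ x^n\ne j}\lambda^n_j\,\frac{(1+m_n/\rho_j)^s-1}{s}\ \ge\ \frac{\kappa-o(1)}{\rho_j}-C.
\end{equation}

Consider now the departure of a player $n$ from state $i$. If $m_n\le\rho_i/2$, a power of $\rho_i$ is multiplied by $1+O(m_n/\rho_i)$, and the ratios $m_n/\rho_i$ sum to at most $1$. At most one player in state $i$ has $m_n>\rho_i/2$. The mass that remains after she leaves is less than $m_n$. So, for $0\le s\le1+q$, the new value of $H_i\rho_i^{-s}$ is at most $m_n^{1+q-s}\le CH_i\rho_i^{-s}$. If moreover $i=k$, then $(\rho_k/2)^{1+q}\le\sigma^q\rho_k^{\bar a}$, and $\rho_k^{-a}$ is multiplied by at most $(\rho_k/\sigma)^q\le C\rho_k^{\bar a-1}$. Finally, $\rho_i^{1-\theta'}$ always changes by at most $m_n\rho_i^{-\theta'}$.

We conclude that the departures of the players $n\ne l$ contribute at most $C\rho_k^{\bar a-1}$ times the function to the generator of each of $\Psi_0$, $\Psi_2^l$, $H_i\rho_i^{-a}\rho_k^{-a}$ (for $i\ne k$) and $H_k\rho_k^{-a-\bar a}$. The same bounds and \eqref{good} show that, for every $n$ with $m_n>0$ and every $j\in\ES$,
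\begin{equation}\label{moved}
(\Psi_1^n+\Psi_2^n)(\omega^{n,j})\le C\bigl[(\sigma^q+m_n^q)\rho_j^{-a}+H_j\rho_j^{-a-\bar a}\bigr].
\end{equation}

\step{Second Step: drift inequalities}
Put
\begin{align*}
J_0&=\rho_k^{-a}\Bigl(\rho_k^{-\bar a}+\sum_{j\ne k}\rho_j^{-\theta}\Bigr),&J_1&=\sum_{j\ne k}H_j\rho_j^{-a-\bar a},\\
J_0'&=\rho_k^{-a}\Bigl(\rho_k^{-1}+\sum_{j\ne k}\rho_j^{-\theta'}\Bigr),&J_1'&=\sum_{j\ne k}H_j\rho_j^{-a-1}.
\end{align*}
For every $\epsilon>0$, Young's inequality and \eqref{good} give
\begin{equation}\label{young}
J_0\le\epsilon J_0'+C_\epsilon\rho_k^{-a},\qquad J_1\le\epsilon J_1'+C_\epsilon\sigma^q.
\end{equation}
We claim that, for a sufficiently small $\eta$, which is then fixed,
\begin{align}
\cL^l\Psi_0&\le-cJ_0'+C\rho_k^{-a},\label{d0}\\
\cL^l\Psi^l_1&\le-cJ_1'+C_\zeta\sigma^qJ_0,\label{d1}\\
\cL^l\Psi^l_2&\le C\sigma^qJ_0'+C_\zeta\sigma^qJ_0.\label{d2}
\end{align}

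For \eqref{d0}, Lemma \ref{lem:powers} and \eqref{arr} bound the resampling and the arrivals by
\[
-\frac\eps2a(1-a)\frac{\Psi_0}{\rho_k}-\frac\eps2(1-\theta')(\beta-\theta')\rho_k^{-a}\sum_{j\ne k}\rho_j^{-\theta'}+o(1)J_0'+C\rho_k^{-a}.
\]
The departures add $C\rho_k^{\bar a-1-a}$, and the moves of $l$ add $C\sum_{j\neq k}\rho_j^{-a}$. Young's inequality absorbs both.

For \eqref{d1}, write $\Psi_1^l=\sum_iH_i\Pi_i$, where $\Pi_i=\rho_i^{-a}\rho_k^{-a}$ for $i\ne k$ and $\Pi_k=\rho_k^{-a-\bar a}$. By \eqref{moved}, the moves of $l$ contribute at most $C_\zeta\sigma^qJ_0+CJ_1$. A player $n\ne l$ arriving in $j$ brings her own term $m_n^{1+q}\Pi_j$, multiplied by at most $C\rho_k^{\bar a-1}$ if she comes from $k$. These terms sum to at most
\[
C(H+H_k\rho_k^{\bar a-1})\sum_j\Pi_j\le C\sigma^qJ_0,
\]
because $\bar a>1/2$. Let $\Gamma_i$ be the rest of the generator of $H_i\Pi_i$. The ratio $H_i/\mu_i^{1+q}\le1$ is a constant factor for the resampling, which thus acts on $p_i^{1+q}\Pi_i(p)$.

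Suppose that $\mu_i\ge\sigma/\eta$, so that $\mu_i/\rho_i=1-o(1)$. Lemma \ref{lem:powers} and the first step give
\begin{align*}
\frac{\Gamma_i}{H_i\Pi_i}&\le\frac{\eps}{2\rho_i}\bigl[(1+q-a)(q-a)-a\beta+o(1)\bigr]-\frac{\eps}{2\rho_k}\bigl[a(1-a)-o(1)\bigr]+C\rho_k^{\bar a-1}\quad(i\ne k),\\
\frac{\Gamma_k}{H_k\Pi_k}&\le\frac{\eps}{2\rho_k}\bigl[(1+q-a-\bar a)(2+q-a-\bar a)-(a+\bar a)\beta+o(1)\bigr]+C\rho_k^{\bar a-1}.
\end{align*}
By \eqref{expo}, both right-hand sides are at most $-c/\rho_i+C$. Also $H_i\Pi_i\le\sigma^q\rho_k^{-a}$.

Suppose that $\mu_i<\sigma/\eta$. Then $H_i\Pi_i/\rho_i\le C\sigma^q\Pi_i$, which controls the departures, and the arrivals only decrease $\Pi_i$. If $\mu_i\ge1/N$, Lemma \ref{lem:powers} bounds the resampling by $C\mu_i^{q}\Pi_i$. If $\mu_i<1/N$, the resampling is at most $NB^k(p_i^{1+q}\Pi_i)\le CN^{-q}\Pi_i$, by the moment bounds in the proof of that lemma.

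In all cases $\Gamma_i\le-cH_i\Pi_i/\rho_i+C\sigma^qJ_0$. Summing over $i$ and using \eqref{young}, we obtain \eqref{d1}.

For \eqref{d2}, the moves of $l$ contribute at most $C_\zeta\sigma^qJ_0$. The resampling acts on a multiple of $(p_k+\sigma\mu_k/m_l)^q(p_k+\sigma)^{-a}$. If $m_l\ge\sigma/\eta$, the resampling and the moves of the other players contribute at most
\[
\Psi_2^l\Bigl(\frac\eps{2\rho_k}\bigl[(q-a)(1+q-a)-a\beta+o(1)\bigr]+C\rho_k^{\bar a-1}\Bigr)\le C\Psi^l_2\le C_\zeta\sigma^qJ_0.
\]
If $m_l<\sigma/\eta$, they contribute at most $C\Psi^l_2/\rho_k\le C\sigma^qJ_0'$. This proves the claim.

\step{Third Step: the stopped process}
For any configuration and any player $n$ with $m_n>0$, the definition of $\sigma_n$ gives
\begin{equation}\label{Wbound}
W^n\le\sigma^\gamma\rho_{x^n}^{-a}\quad\text{if }\sigma_n\le\sigma,\qquad W^n\le\eta^{-1}\sigma^{\gamma-q}(\Psi_1^n+\zeta\Psi_2^n)\quad\text{if }\sigma_n>\sigma.
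\end{equation}
In the second case we used $\sigma_n^\gamma\le\sigma^{\gamma-q}\sigma_n^q$ and the monotonicity of $\cB^n_\sigma$ in $\sigma$. With \eqref{good} and \eqref{moved}, this yields
\begin{equation}\label{Rbound}
\cR^l\le C_\zeta\sigma^{\gamma-q}(\sigma^qJ_0+J_1)\quad\text{on }\{\sigma_l\le\sigma\}.
\end{equation}

Let $L>1$. Start from $(t,\omega)$ with $\sigma_l(\omega)\le1/L$, and take $\sigma=L\sigma_l(\omega)$. Let $\tau$ be the first time at which $\sigma_l>\sigma$, and $\bar\tau=\tau\wedge t'$. Denote by $\rho$ the initial value of $\rho_k$, and note that $\sigma^\gamma\rho^{-a}\le L^\gamma W^l(\omega)$. We take $t_K\le1$, and write $\varpi$ for quantities that tend to $0$ with $t_K$, when $\zeta$ is fixed.

By \eqref{d0}, Gronwall's lemma and \eqref{young},
\[
\sup_{s\le t'}\E^l\rho_k^{-a}(s\wedge\tau)+\E^l\!\int_t^{\bar\tau}J_0'\,ds\le C\rho^{-a},\qquad\E^l\!\int_t^{\bar\tau}J_0\,ds\le\varpi\rho^{-a}.
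\]
Then \eqref{d1} and \eqref{young} give $\E^l\int_t^{\bar\tau}J_1\,ds\le\varpi\sigma^q\rho^{-a}$. Initially, $\Psi_1^l+\zeta\Psi^l_2\le(\eta L^{-q}+\zeta)\sigma^q\rho^{-a}$. So \eqref{d1} and \eqref{d2} give
\[
\E^l(\Psi^l_1+\zeta\Psi^l_2)(\omega_{\bar\tau})\le(\eta L^{-q}+C\zeta+\varpi)\sigma^q\rho^{-a}.
\]
By \eqref{Wbound} and \eqref{Rbound}, we arrive at
\begin{gather*}
\E^l\bigl[W^l(\omega_\tau);\tau\le t'\bigr]\le L^\gamma(L^{-q}+C\zeta+\varpi)W^l(\omega),\\
\E^l\bigl[W^l(\omega_{t'});\tau>t'\bigr]\le CL^\gamma W^l(\omega),\qquad\E^l\!\int_t^{\bar\tau}\cR^l\,ds\le\varpi L^\gamma W^l(\omega).
\end{gather*}
Choose $L$, then $\zeta$, and then $t_K\le1/K$, so that the first coefficient is at most $1/2$ and the last is at most $1/K$. This is possible because $q>\gamma$. Only $t_K$ depends on $K$.

\step{Conclusion}
Fix $t'$, and let $\Theta$ be the supremum over $t$ and $\omega$ of the left-hand side in the proposition divided by $W^l(\omega)$. It is finite for each $N$. If $\sigma_l(\omega)\le1/L$, the Markov property at $\tau$ bounds this ratio by $CL^\gamma+1+\Theta/2$. If $\sigma_l(\omega)>1/L$, then $W^l(\omega)\ge c$, and the ratio is bounded because $W^l$ and $\cR^l$ are bounded and $Kt_K\le1$. Hence $\Theta\le C_*$, with $C_*$ independent of $K$ and $N$.
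\end{proof}

\section{Proof of the estimates on the corrector}\label{sec:corr}

For bounded $N$, Proposition \ref{prop:corr} holds with $\Phi=0$, so we take $N$ large. Fix $i$, write $A=A^i$ and $B=B^i$, and let $Q_t$ be the Markov semigroup generated by $A$.

\subsection{One resampling step}
Let $X$ and $X'$ have laws $B(p,\cdot)$ and $Q_{1/N}(p,\cdot)$.

\begin{lem}\label{lem:coupling}
There is a coupling with $\E|X-X'|^2\le CN^{-2}$. The $L^4$ norms of $X_j-p_j$ and $X'_j-p_j$ are at most $C((p_j+1/N)/N)^{1/2}$.
\end{lem}

\begin{proof}
The moment bounds follow from the inequalities of Rosenthal and Burkholder. It suffices to couple each variable, at $L^2$ distance $C/N$, with the Gaussian vector of mean $p$ and covariance $N^{-1}(p_j\delta_{jk}-p_jp_k)$.

Write $X'=Y_{1/N}$, where $Y$ is a diffusion with bounded drift and diffusion matrix $\Sigma_{jk}(Y)=\sqrt{Y_k}(\delta_{jk}-Y_j)$. From $\E|Y_{s,j}-p_j|^2\le Cs(p_j+s)$ we get $\E\,\sd(Y_s,p)^2\le Cs$. Freezing $\Sigma$ at $p$ in the stochastic integral therefore costs $C/N$ in $L^2$.

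Rio's theorem \cite{Rio} states the following. For independent centered real variables $\xi_n$, the squared quadratic Wasserstein distance between $\sum\xi_n$ and the centered Gaussian law of the same variance is at most $C\sum\E\xi_n^4/\sum\E\xi_n^2$. Thus every binomial variable is within $L^2$ distance $C$ of a Gaussian variable with the same mean and variance. The same holds for a multinomial vector $S$ with $n$ trials, by induction on $d$. Indeed, given $S_1$, the other coordinates are multinomial with $n-S_1$ trials, and
\[
\E\bigl|\sqrt{n-S_1}-\sqrt{n(1-p_1)}\bigr|^2\le1,
\]
so that their conditional covariance can be replaced by a deterministic one at bounded cost. Dividing by $N$ gives the coupling for $X$.
\end{proof}

Considering separately $p_j\ge1/N$ and $p_j<1/N$, we see that
\begin{equation}\label{dist}
\sd(p,p')\le C\bigl(|p-p'|+1/N\bigr)\varrho(p)^{-1/2}.
\end{equation}

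\begin{lem}\label{lem:step}
Let $\epsilon_N=N^{-\gamma/2}(N\varrho)^{-1/2}$. For $v\in\cC^\gamma$ and $u\in\cC^{2+\gamma}$,
\begin{align}
|(B-Q_{1/N})v|&\le CN^{-\gamma}\varrho^{-\gamma/2}\|v\|_\gamma,\label{s1}\\
N|(B-Q_{1/N})u|&\le C\epsilon_N\|u\|_{2+\gamma},\label{s2}\\
|\nabla u|&\le C\epsilon_N\bigl(N\|u\|_\gamma+\|u\|_{2+\gamma}\bigr).\label{s3}
\end{align}
\end{lem}

\begin{proof}
A binomial variable $S$ with parameters $(n,p_j)$ satisfies $\E(1+S)^{-1}\le\min(1,1/((n+1)p_j))$. Hence $\E\varrho(X)^{-1}\le C/\varrho(p)$. By \eqref{dist} and Lemma \ref{lem:coupling}, $\E\,\sd(X,X')\le CN^{-1}\varrho(p)^{-1/2}$, which gives \eqref{s1}.

Let $\|u\|_{2+\gamma}=1$. Fix $p$, write $\varrho=\varrho(p)$, and use a chart $k$ with $p_k\ge1/d$. Let $\bar p$ have coordinates $\bar p_j=p_j+1/N$, $j\ne k$, and put $\xi_j(p')=(p'_j-\bar p_j)(N/\bar p_j)^{1/2}$. Then $\sd(p',\bar p)\le C|\xi|N^{-1/2}$. The vanishing of the weighted second derivatives on the boundary gives
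\begin{equation}\label{hess}
|\partial_{jj'}u(\bar p)|\le C(\bar p_j\bar p_{j'})^{-1/2}\min(\bar p_j,\bar p_{j'})^{\gamma/2}\le C\varrho^{\gamma/2-1}.
\end{equation}
Let $\pi$ be the second-order Taylor polynomial of $u$ at $\bar p$, and $r=u-\pi$. We claim that
\begin{equation}\label{rem}
|\nabla r(p')|\le C\epsilon_N(p)\bigl(1+|\xi(p')|\bigr)^2,\qquad p'\in\cS.
\end{equation}
If $|\xi|\le c(N\varrho)^{1/2}$ with $c$ small, the segment from $\bar p$ to $p'$ stays in the chart, and its coordinates are comparable to those of $\bar p$. By \eqref{hess} and H\"older continuity, $\partial_{jj'}u$ oscillates along it by at most $C(\bar p_j\bar p_{j'})^{-1/2}(|\xi|N^{-1/2})^\gamma$. Hence
\[
|\partial_jr(p')|\le C\bar p_j^{-1/2}N^{-(1+\gamma)/2}|\xi|^{1+\gamma}.
\]
If $|\xi|>c(N\varrho)^{1/2}$, the H\"older continuity of $\nabla u$ and \eqref{hess} give $|\nabla r(p')|\le CN^{-\gamma/2}(1+|\xi|)$. In both cases \eqref{rem} follows.

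By \eqref{rem}, Lemma \ref{lem:coupling} and the Cauchy--Schwarz inequality, $N|\E r(X)-\E r(X')|\le C\epsilon_N$. On polynomials of degree two, both $B$ and $Q_{1/N}$ equal $I+A/N+O(N^{-2})$. So $N|\E\pi(X)-\E\pi(X')|\le CN^{-1}\varrho^{\gamma/2-1}\le C\epsilon_N$. This proves \eqref{s2}.

Finally, let $\ell=(\bar p_j/N)^{1/2}$, and let $e$ be the $j$th coordinate direction of the chart. Then
\[
2\ell\,\partial_ju(\bar p)=4\pi(\bar p+\ell e)-\pi(\bar p+2\ell e)-3\pi(\bar p).
\]
Substitute $\pi=u-r$. The part with $u$ is at most $CN^{-\gamma/2}\|u\|_\gamma$, and the part with $r$ is at most $C\ell\epsilon_N$. This gives the bound \eqref{s3} for $\nabla u(\bar p)$. By \eqref{hess} and \eqref{rem}, $|\nabla u(p)-\nabla u(\bar p)|\le C\epsilon_N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:corr}}\

\step{First Step}
We have
\begin{equation}\label{semi}
\|Q_tv\|_\gamma+t\|Q_tv\|_{2+\gamma}\le Ce^{Ct}\|v\|_\gamma,\qquad\|Q_tv\|_{2+\gamma}\le Ce^{Ct}\|v\|_{2+\gamma}.
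\end{equation}
By the semigroup property, it suffices to check this for $t\le1$. The second bound is Theorem \ref{thm:schauder}. Applied to $\int_0^tQ_sv\,ds$, which has source $v$, that theorem bounds the time derivative $Q_tv$ in the parabolic H\"older norm. Applied to $tQ_tv$, which has source $Q_tv$, it gives the first bound.

Writing $A^2Q_t=(AQ_{t/2})^2$, we deduce that, for $0<s\le\eps T$ and $\tau\ge0$,
\[
\|Q_\tau v-Q_sv-(\tau-s)AQ_sv\|_\gamma\le Ce^{C\tau}(\tau-s)^2\min\bigl(s^{-2}\|v\|_\gamma,\ s^{-1}\|v\|_{2+\gamma}\bigr).
\]
For $\tau\ge s/2$ this is Taylor's formula, and for $\tau<s/2$ it follows directly from \eqref{semi}.

Let $\bar Q_s=\exp(s\eps N(Q_{1/N}-I))=\E Q_{\nu/N}$, where $\nu$ is Poisson with mean $\eps Ns$. The variable $\nu/N$ has mean $\eps s$ and variance $\eps s/N$. Thus, for $s\le T$,
\begin{equation}\label{sub}
\|(\bar Q_s-Q_{\eps s})v\|_\gamma\le C\min\Bigl(\frac{\|v\|_\gamma}{1+Ns},\frac{\|v\|_{2+\gamma}}N\Bigr),\qquad
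\|(\bar Q_s-e^{-\eps Ns}I)v\|_{2+\gamma}\le\frac{CN\|v\|_\gamma}{1+Ns}.
\end{equation}
The second estimate uses \eqref{semi} on the event $\{\nu\ge1\}$.

\step{Second Step}
Let $F=-(\partial_t+\eps A)u$, so that $u(t)=Q_{\eps(T-t)}u(T)+\int_0^{T-t}Q_{\eps s}F(t+s)\,ds$. Define
\[
\tilde u(t)=\bar Q_{T-t}u(T)+\int_0^{T-t}\bar Q_sF(t+s)\,ds,\qquad\Phi=\tilde u-u.
\]
Split $\Phi=\Phi_1+\Phi_2$, where $\Phi_2(t)=\int_0^{T-t}e^{-\eps Ns}F(t+s)\,ds$. By \eqref{semi} and \eqref{sub}, at each time,
\[
\|\Phi_2\|_\gamma\le C/N,\qquad N\|\Phi_1\|_\gamma+\|\Phi_1\|_{2+\gamma}\le C\log N.
\]
In particular $|\Phi|\le CN^{-\gamma}$. Because $\theta>\gamma/2$ and $N\varrho\ge1$, we have $\epsilon_N\log N\le CN^{-\gamma}\varrho^{-\theta}$.

So \eqref{s3} gives $|\nabla\Phi_1|\le CN^{-\gamma}\varrho^{-\theta}$. Since $\varrho((1-s)p+sp')\ge(1-s)\varrho(p)$ and $\theta<1$, integration along the segment gives \eqref{corr1} for $\Phi_1$. For $\Phi_2$ it follows from \eqref{dist} and $(1+N|p-p'|)^\gamma\le1+N|p-p'|$.

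Finally, $\partial_t\tilde u+\eps N(Q_{1/N}-I)\tilde u=-F$. The expression in \eqref{corr2} therefore equals $\eps N(B-Q_{1/N})\tilde u$. Apply \eqref{s2} to $u+\Phi_1$ and \eqref{s1} to $\Phi_2$.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:lower}

The upper bounds follow from Theorem \ref{thm:value}, applied with any exponent below $\chi_*$ when $\gamma\ge\chi_*$. For the lower bounds we take a smooth function $G$ on $\cS$ and the costs
\begin{equation}\label{data}
g^i=G,\qquad f^i=-\eps A^iG-b(p,0)\cdot\nabla G.
\end{equation}
Then $U^i=G$ for every $i$, and $\bar\alpha=0$.

\subsection{The exponent $\gamma$}
Let $\psi:\cS\to[0,1]$ be smooth, compactly supported in the interior, and equal to $1$ near $p^0$. Let $\phi\ge0$ be smooth and $1$-periodic, with $\phi(0)=1$ and mean $\bar\phi$. Let $\Theta$ be periodic with $\Theta''=\bar\phi-\phi$, and take
\[
G(p)=\lambda N^{-2-\gamma}\frac{2\psi(p)}{\eps p_1(1-p_1)}\,\Theta(Np_1).
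\]
Then $\fn\le1$ for some $\lambda>0$ independent of $N$, and
\[
f^i=\lambda N^{-\gamma}\psi(p)\bigl(\phi(Np_1)-\bar\phi\bigr)+O(N^{-1-\gamma}).
\]
By \eqref{nash}, $w^l\ge\E^l[G(\mu(T))+\int_0^Tf^{x^l}(\mu)\,dt]$. Hence, at the initial point,
\[
w^l-G\ge\lambda N^{-\gamma}\Bigl(\int_0^T\mathbb P^l\bigl(\psi(\mu(t))=1,\ N\mu_1(t)\in\mathbb Z\bigr)dt-T\bar\phi\Bigr)-O(N^{-1-\gamma}).
\]
Since $\cL^l|\mu-p^0|^2\le C$, the measure $\mu(t-1/N)$ is close to $p^0$ with probability at least $1/2$, for $1/N\le t\le t_0$ and a small fixed $t_0$. Conditionally on the past, the only event in $[t-1/N,t]$ is a single resampling with probability at least $\eps e^{-\eps-dM}$. After it, $N\mu_1$ is an integer, and $\mu$ is still close to $p^0$ with high probability. So the integral has a positive lower bound that does not depend on $\phi$ or on large $N$. Taking $\bar\phi$ small gives $\mathcal E_N\ge cN^{-\gamma}$.

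\subsection{The exponent $\chi_*$}
Assume $\chi_*<1$. In this subsection the letters $q,a,\theta,\eta,K$ take new values. Let $\eta>0$ be small and $q=\chi_*+\eta<1$. Since $q>\chi_*$, we can choose $a$ and $\theta$ with
\begin{equation}\label{expo2}
\beta<1-\theta<a<q,\qquad(1+q-a)(q-a)>a\beta.
\end{equation}
Take $G=\lambda p_1^2$ in \eqref{data}, with $\lambda=N^{-9\eta}$. Then $\fn$ and all the controls $\alpha^n$ are $O(\lambda)$. We use only that $\varphi=\kappa$ on $[0,\delta]$, so we may assume $\delta<\min(1/2,1-p^0_1)$.

Write $x=\mu_1$. Say that a player has type $1$ if she is in state $1$, and type $0$ otherwise. Without controls, a player of type $\iota$ changes type at rate $\varphi_\iota$, where $\varphi_0=\varphi(x)$ and $\varphi_1=\sum_{j\ne1}\varphi(\mu_j)$. The corresponding drift of $x$ is $b_1=(1-x)\varphi_0-x\varphi_1=\kappa+O(x)$. Let $\iota(n)$ be the type of $n$, and put
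\[
V=\sum_n\varphi_{\iota(n)}m_n^2.
\]

\step{First Step: reduction to $V$}
The average $\sum_lm_lw^l$ is the expectation of $\int_0^T(\frac12\sum_lm_l|\alpha^l|^2+\sum_i\mu_if^i)\,dt+G(\mu(T))$. We have $\sum_ip_iA^i=A^0$ and, since $G$ is quadratic, $N(B^0-I)G=A^0G$. Therefore
\[
\cL G+\sum_i\mu_if^i=\lambda V+\sum_{n,j}\alpha^n_j\Delta^n_jG.
\]
Dynkin's formula and Theorem \ref{thm:emp}, with exponent $\chi_*-\eta$, give
\begin{equation}\label{reduce}
\mathcal E_N\ge\sum_lm_l(w^l-G)\ge\lambda\,\E\int_0^TV\,dt-C\lambda^2N^{-\chi_*+\eta}.
\end{equation}

\step{Second Step: a subsolution}
Define
\begin{align*}
\mathcal M_1\psi&=\tfrac\eps2x^{-q}(1-x)\bigl(x^{1+q}\psi\bigr)''+b_1\psi',\\
\mathcal M_0\psi&=\tfrac\eps2x(1-x)^{-q}\bigl((1-x)^{1+q}\psi\bigr)''+b_1\psi'.
\end{align*}
Let $x_0=N^{-\eta}$, $K=\log N/\log\log N$ and $\Lambda=K^{s}$, where $1<s<\min(2,1/\theta)$. Then $e^K=N^{o(1)}$ and $\Lambda/\log N\to\infty$.

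Fix a smooth function $\Theta_1$ with $\Theta_1(z)=-z$ on $[0,2]$ and $\Theta_1(z)=z^\theta$ for $z\ge3$. Put $E(x)=\exp(-Kx_0^\theta\Theta_1(x/x_0))$. Fix a smooth cutoff $0\le\zeta\le1$, equal to $1$ on $[0,1-\delta]$ and to $0$ on $[1-\delta/2,1]$. Set
\[
\psi_1=e^{-3K}\bigl(x^{-a}e^{K\sqrt x}-x_0^{q-a}x^{-q}\bigr)\zeta(x),\qquad\psi_0=E(x)-E(1-\delta/4).
\]
For large $N$, $\psi_1>0$ only in $(x_0/2,1-\delta/2)$, and $\psi_0>0$ exactly on $[0,1-\delta/4)$. We multiply $\psi_1$ by a cutoff that vanishes on $[0,x_0/4]$, and $\psi_0$ by a cutoff that vanishes near $1$, without changing their positive parts $\psi_\iota^+$. The $C^3$ norms of $\psi_1$, $\psi_0$, $x^{1+q}\psi_1$ and $(1-x)^{1+q}\psi_0$ are then at most $N^{5\eta}$. We claim that, for large $N$,
\begin{equation}\label{subsol}
\mathcal M_\iota\psi_\iota+\varphi_\iota(\psi_{1-\iota}^+-\psi_\iota)\ge\Lambda\psi_\iota+e^{-3K}\quad\text{wherever }\psi_\iota>0.
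\end{equation}

Let $\iota=1$. For $x\le1-\delta$, differentiation and \eqref{expo2} give
\[
\frac{\mathcal M_1(x^{-a}e^{K\sqrt x})}{\frac\eps2x^{-a}e^{K\sqrt x}}
=\frac{(1+q-a)(q-a)-a\beta}{x}+\Bigl(\frac34+q-a+\frac\beta2\Bigr)\frac K{\sqrt x}+\frac{K^2}4(1-x)+O(K)\ge cK^2.
\]
Moreover $\mathcal M_1(x^{-q})=-qb_1x^{-q-1}\le Cx^{-q}$, and $x_0^{q-a}x^{-q}\le x^{-a}e^{K\sqrt x}$ where $\psi_1>0$. So \eqref{subsol} holds there. For $1-\delta\le x\le1-\delta/2$, we have $\varphi_1\psi_0^+\ge\kappa e^{-K}$, while all the other terms are $O(K^2e^{-2K})$.

Let $\iota=0$. The subtracted constant and the term $\varphi_0\psi_0$ contribute $O(E)$. On $[3x_0,1-\delta/4]$,
\[
\frac{\mathcal M_0E}{\frac\eps2E}=(1-x)K^2\theta^2x^{2\theta-1}+K\theta(1-\theta-\beta)x^{\theta-1}+O(K)\ge cK^{\min(2,1/\theta)},
\]
as one sees by comparing $x$ with $K^{-1/\theta}$. Also $E\ge e^{-K}$ there. On $[0,3x_0]$ we have $E=1+o(1)$. On $[0,2x_0]$, $\mathcal M_0E\ge cKx_0^{\theta-1}$. On $[2x_0,3x_0]$, $|\mathcal M_0E|\le CKx_0^{\theta-1}$, and this is dominated by $\varphi_0\psi_1^+\ge ce^{-3K}x_0^{-a}$, because $a>1-\theta$. This proves \eqref{subsol}.

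\step{Third Step: back to the game}
Let $v=\sum_nm_n^{1+q}\psi^+_{\iota(n)}(x)$. A summand that vanishes has a non-negative generator. For the other summands we use $\psi_\iota^+\ge\psi_\iota$, with equality at the current point.

If $n$ has type $1$, the resampling multiplies $m_n$ by $S_1/(Nx)$. If $n$ has type $0$, then $\EE[Z_{x^n}\mid S_1]=(1-S_1/N)/(1-x)$, and we apply Jensen's inequality conditionally on $S_1$. In both cases, Taylor's formula bounds the resampling term from below by $m_n^{1+q}$ times the second-order part of $\mathcal M_\iota\psi_\iota$, up to an error $O(m_n^{1+q}N^{-1/2+7\eta})$.

The controls contribute $O(m_n^{1+q}\lambda N^{5\eta})$. The uncontrolled moves give $m_n^{1+q}[b_1\psi_\iota'+\varphi_\iota(\psi^+_{1-\iota}-\psi_\iota)]$, up to an error $O(N^{5\eta}m_n^{1+q}(V+\varphi_{\iota(n)}m_n))$. For small $\eta$, the margin $e^{-3K}$ in \eqref{subsol} absorbs the first two errors. Summing over $n$, we get
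\[
\cL v\ge\Lambda v-CN^{5\eta}V.
\]
Hence $v(\omega^N)\le e^{-\Lambda T}N^{5\eta}+CN^{5\eta}\,\E\int_0^TV\,dt$. The players of type $0$ give $v(\omega^N)\ge cN^{-q}e^{-K}$. It follows that $\E\int_0^TV\,dt\ge N^{-\chi_*-7\eta}$ for large $N$. By \eqref{reduce},
\[
\mathcal E_N\ge N^{-\chi_*-16\eta}-CN^{-\chi_*-17\eta}.
\]
Since $\eta$ is arbitrarily small, the proof is complete.\qed

\section{Further prospects}\label{sec:further}

The exponent is now known for every $\gamma\in(0,1)$ and every $\kappa>0$, but we have not identified the factor $N^{o(1)}$ when $\gamma\ge\chi_*$. A similar gap remains for Lipschitz running costs and smooth terminal costs when $\kappa\ge\eps/3$. There Theorem \ref{thm:value} gives $N^{-1+o(1)}$, and we do not prove the bound $C/N$. Our lower bounds concern the worst case over a ball of costs, and the examples depend on $N$. Finally, the case $\kappa=0$, where $\chi_*$ vanishes, is not addressed.

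\appendix
\section{Solvability of the master equation}

We use the following Schauder theorem. It is \cite[Theorem 10.0.2]{EM} for smooth time-independent drifts, which suffices for \eqref{semi}. For the extension to H\"older drifts, by freezing the coefficients, see \cite[Section 4]{BCCD1} and \cite{Pop}.

\begin{thm}\label{thm:schauder}
Let $\mathsf b$ be a vector field with entries in $\cC_T^\gamma$, such that $\sum_j\mathsf b_j=0$ and $\mathsf b_j\ge0$ on $\{p_j=0\}$. For $F\in\cC^\gamma_T$ and $\phi\in\cC^{2+\gamma}$, the problem
\begin{equation}\label{lin}
\partial_tu+\eps A^0u+\mathsf b\cdot\nabla u+F=0,\qquad u(T)=\phi,
\end{equation}
has a unique solution in $\cC^{2+\gamma}_T$. It satisfies $\|u\|_{2+\gamma}\le C(\|F\|_\gamma+\|\phi\|_{2+\gamma})$, where $C$ depends only on $d,\gamma,\eps$ and upper bounds for $T$ and $\|\mathsf b\|_\gamma$.
\end{thm}

It\^o's formula applies to such $u$, as one sees by contracting the simplex slightly towards its center. The next estimate is proved by Zhang and Du \cite{ZD} for time-independent coefficients, building on \cite{ABBP}. We repeat their argument in the form that we need.

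\begin{lem}\label{lem:holder}
Assume in addition that $|\mathsf b|\le M'$, $\mathsf b_j\ge\kappa-M'p_j$ and $\phi=0$. Then $\|u\|_{\gamma_0}\le C\|F\|_\infty$, where $\gamma_0>0$ and $C$ depend only on $d,\eps,\kappa,M'$ and $T$.
\end{lem}

\begin{proof}
Extend $u$ and $F$ by $0$ after $T$, and let $Y$ be the diffusion associated with \eqref{lin}. Clearly $\|u\|_\infty\le T\|F\|_\infty$. Fix $(t_0,p^*)$, a chart $k$ with $p^*_k\ge1/d$, and a small $r>0$. Let $D_L=\{|p_j^{1/2}-(p_j^*)^{1/2}|\le Lr,\ j\ne k\}$, and start $Y$ in $[t_0,t_0+r^2]\times D_1$.

For a large fixed $L$, Doob's inequality shows that $Y$ stays in $D_L$ until $t_0+2r^2$ with probability at least $3/4$. Let $0<\theta<\min(1,\beta)$. The generator of $(p_j+\epsilon r^2)^{1-\theta}$ is at least $c(p_j+\epsilon r^2)^{-\theta}-C$. By concavity, the expected increment of this function up to $t_0+2r^2$ is at most $Cr^{2-2\theta}$. So the expected time spent in $\{p_j\le\epsilon r^2\}$ is at most $C\epsilon^\theta r^2$. For a small fixed $\epsilon$, with probability at least $1/2$, $Y$ thus reaches $D'=D_L\cap\{\min_jp_j\ge\epsilon r^2\}$ by time $t_0+2r^2$, before leaving $D_L$.

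Let $O$ be the oscillation of $u$ on $[t_0,t_0+4r^2]\times D_{2L}$. In the variables $t/r^2$ and $\sqrt{p_j}/r$, the equation is uniformly parabolic with bounded drift on $D_{2L}\cap\{\min_jp_j\ge\epsilon r^2/4\}$. One of the functions $u-\inf u$ and $\sup u-u$, call it $v$, is at least $O/2$ on half of $[t_0+3r^2,t_0+4r^2]\times D'$. The Krylov--Safonov weak Harnack inequality \cite[Chapter VII]{Lie} gives $v\ge cO-Cr^2\|F\|_\infty$ on $[t_0,t_0+2r^2]\times D'$. By optional stopping, $v\ge cO/2-Cr^2\|F\|_\infty$ at the starting point of $Y$. The oscillation on $[t_0,t_0+r^2]\times D_1$ is therefore at most $(1-c/2)O+Cr^2\|F\|_\infty$. Iteration gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:master}]
We follow \cite{BCCD1}. Let $\pi$ truncate each coordinate at $\pm(T+1)\fn$. Given a H\"older function $V$, solve \eqref{master} with $b(p,\pi V)$ and $h^i(p,\pi V)$ in place of $b(p,U)$ and $h^i(p,U)$. These are linear equations of the form \eqref{lin}. Lemma \ref{lem:holder}, applied to $U^i-g^i$, gives $\|U\|_{\gamma_0}\le C\fn$ independently of $V$, and we may assume $\gamma_0\le\gamma$.

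The map $V\mapsto U$ thus preserves a ball of $(\cC_T^{\gamma_0})^d$, which is convex and compact in the supremum norm. It is continuous for that norm, by the maximum principle and the gradient bound in Theorem \ref{thm:schauder}. Schauder's fixed point theorem gives a fixed point $U$, with $\|U\|_{2+\gamma_0}\le C\fn$.

We have $h^i(p,\pi U)\le0$ when $U^i$ is the largest coordinate of $U$, and $h^i(p,\pi U)\ge0$ when it is the smallest. The maximum principle gives $|U|\le(T+1)\fn$, so the truncation is inactive. Since $U$ is Lipschitz in $(t,p)$, a second application of Theorem \ref{thm:schauder} gives $\|U\|_{2+\gamma}\le C\fn$. Uniqueness follows from the maximum principle and Gronwall's lemma, because solutions have bounded gradients.
\end{proof}

\end{document}
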